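\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Locality Does Not Restore Stability in Swap Schelling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a Swap Schelling Game, agents of two types occupy the vertices of a graph. Each agent wants at least a $\tau$-fraction of her neighbors to share her type, and two agents exchange their locations if both gain. Stable states may fail to exist. Bil\`o, Bil\`o, Lenzner and Molitor asked whether allowing only neighbors to swap guarantees the existence of a stable state and the convergence of the dynamics, and they reported simulations suggesting that it does.

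We answer both questions in the negative and determine when stability is lost. For every $\tau>\frac12$ there are graphs of linear minimum degree that have no local swap equilibrium for any population whose majority share is below $\tau$ by a given margin. This is sharp: on dense graphs, equilibria exist once the majority share exceeds $\tau$ by a margin. For $\tau=1$ we obtain, for each $\epsilon>0$, a single graph on which agents keep moving forever whenever each type forms at least an $\epsilon$-fraction of the population. Deciding whether a local swap equilibrium exists is NP-complete for every $\tau>\frac12$, even with equally many agents of both types, whereas convergence is known for $\tau\le\frac12$. Finally, local swaps converge on all graphs of maximum degree four but can cycle at maximum degree five.
\end{abstract}

\section{Introduction}
Schelling~\cite{Sch} explained residential segregation by a simple rule: a resident is content if at least a $\tau$-fraction of her neighbors are of her own type, and discontent residents move. In the game-theoretic versions of this model~\cite{CLM,E+,A+}, the city is a graph and a resident moves only if this improves her situation. In a city without vacancies, a move is a swap that benefits both parties.

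The predictions of such a model are its equilibria, so the first question is whether they exist. Agarwal et al.~\cite{A+} found a tree on ten vertices with no equilibrium. Their example depends on swaps between distant agents. Bil\`o et al.~\cite{BBLM} therefore studied \emph{local} swaps, in which the two agents must be neighbors. They proved that this restriction restores existence on trees, and convergence on grids with eight neighbors. They left open whether it does so on all graphs. They knew of no counterexample, and their simulations pointed to a positive answer.

We show that locality restores neither property. The failure is not caused by small degrees or by an unlucky number of agents. It occurs on dense graphs and for a whole range of populations at once. It begins as soon as agents ask for more than half of their neighbors to be of their own type.

\subsection{Model, Definitions and Notation}
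Let $G=(V,E)$ be a connected simple graph on $n$ vertices. We write $N_v$ for the neighborhood of $v$, $\delta_v=|N_v|$ for its degree, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree.

A \emph{Swap Schelling Game} is given by $G$, a \emph{tolerance} $\tau\in(0,1]$, and a population of $o$ orange and $b=n-o$ blue agents. Its \emph{majority share} is $\max\{o,b\}/n$, and it is \emph{balanced} if $o=b$. A \emph{profile} places one agent on each vertex, and a vertex has the color of its agent. If a fraction $f$ of the neighbors of an agent have her color, her utility is $\min\{f,\tau\}$. She is \emph{content} if $f\ge\tau$. This is the tolerance model of~\cite{CLM,E+}, and $\tau=1$ gives the model of~\cite{A+,BBLM}. The definitions extend to $k$ colors, but we use two colors except in Theorem~\ref{thm:four}.

A swap of two agents is \emph{profitable} if it strictly increases both utilities, and it is \emph{local} if the agents are adjacent. A profile without profitable swaps is a \emph{swap equilibrium}. A profile without profitable local swaps is a \emph{local equilibrium}. Every swap equilibrium is a local equilibrium. The local game has the \emph{finite improvement property (FIP)} if there is no infinite sequence of profitable local swaps.

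For a profile, put $s(v)=1$ if $v$ is orange and $s(v)=-1$ if $v$ is blue. For a set $A$ let $s(A)=\sum_{v\in A}s(v)$. The \emph{bias} of a nonempty set $A$ and the bias seen by a vertex $v$ are
\[
\mu(A)=s(A)/|A| \qquad\text{and}\qquad \beta(v)=\mu(N_v).
\]
The agent on $v$ thus has $f=(1+s(v)\beta(v))/2$. We will often use that
\begin{equation}\label{eq:dilute}
\emptyset\ne A\subseteq A' \ \text{ and }\ |A'\setminus A|\le x|A'| \quad\Longrightarrow\quad |\mu(A')-\mu(A)|\le 2x .
\end{equation}
A set is \emph{mixed} if it contains both colors. Otherwise it is \emph{monochromatic}, and we call it orange or blue. A \emph{class} is a set $C$ of vertices with identical neighborhoods, and $\beta(C)$ is their common value of $\beta$.

Throughout, $t=2\tau-1$. A vertex $v$ is \emph{contested} if $|\beta(v)|<t$. A profile is \emph{perfectly integrated} if $\beta(v)=0$ for all $v$. Such a profile is a swap equilibrium, because every agent has $f=\frac12$ and has $f\le\frac12$ after swapping with an agent of the other color.

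\subsection{Related Work}
For unrestricted swaps and two types, Chauhan et al.~\cite{CLM} proved convergence on regular graphs, and on all graphs if $\tau\le\frac12$. Echzell et al.~\cite{E+} showed that convergence can fail for $\tau>\frac12$. For $\tau=1$, Agarwal et al.~\cite{A+} showed that swap equilibria can fail to exist. They also proved that deciding existence is NP-complete when some agents are immobile, and Kreisel et al.~\cite{KBFN} removed the need for immobile agents. These negative results do not carry over to local swaps, which admit more equilibria. For example, every tree has a local equilibrium~\cite{BBLM}. Aziz et al.~\cite{ALSV} study swaps between neighbors for general individual preferences. There, stable assignments can fail to exist, but the preferences are not of Schelling type.

Three ingredients of our proof have precedents. Azrieli and Shmaya~\cite{AS} used a discrepancy lower bound to rule out pure equilibria in games where each player has little influence on the others. Charikar, Newman and Nikolov~\cite{CNN} amplified discrepancy with Hadamard matrices, and Lemma~\ref{lem:had} is a simple form of their idea. Finally, a mixed class imposes a linear condition on the color counts around it. This is used in constructions of graphs without internal partitions, see Shapko et al.~\cite{SY}. In those partition problems the threshold that each vertex must meet is prescribed. In a local equilibrium no threshold is prescribed, and different parts of the graph may settle at different ones. Much of our construction serves to overcome this.

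\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:main}, gives for all $\frac12\le\varrho<\tau\le1$ dense graphs that have no local equilibrium for any population with majority share at most $\varrho$. Proposition~\ref{prop:exist} shows that the condition $\varrho<\tau$ cannot be relaxed to any $\varrho>\tau$. Theorem~\ref{thm:np} shows that, for every $\tau>\frac12$, it is NP-hard to tell graphs with a perfectly integrated profile from graphs whose balanced game has no local equilibrium. Both theorems apply to unrestricted swaps and to every distance bound on swaps as well. We also find the largest maximum degree that guarantees the FIP. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
graphs & parameters & local equilibrium & FIP of the local game\\
\midrule
arbitrary & $\tau\le\frac12$ & exists~\cite{CLM} & holds~\cite{CLM}\\
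arbitrary & $\tau>\frac12$, balanced & NP-complete (Thm.~\ref{thm:np}) & can fail (Thm.~\ref{thm:main})\\
dense, large & majority share $\le\tau-\epsilon$ & can fail to exist (Thm.~\ref{thm:main}) & can fail (Thm.~\ref{thm:main})\\
dense, large & majority share $\ge\tau+\epsilon$ & exists (Prop.~\ref{prop:exist}) & \\
$\Delta\le4$ & any $\tau$, any $k$ & exists (Thm.~\ref{thm:four}) & holds (Thm.~\ref{thm:four})\\
$\Delta=5$ & $\tau>\frac35$, balanced & & can fail (Thm.~\ref{thm:five})\\
\bottomrule
\end{tabular}
\caption{Overview. Here $\epsilon>0$ is a constant, and dense means $\delta(G)=\Omega(n)$.}\label{tab}
\end{table}

\section{Equilibrium Existence and Dynamics}
We begin with the only property of local equilibria that our constructions use. It is a version, for general $\tau$, of the equilibrium characterization in~\cite{BBLM}.

\begin{lemma}\label{lem:force}
In a local equilibrium, let $w$ be contested, let $v\in N_w$, and let $\varepsilon=2/\min\{\delta_v,\delta_w\}$.
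\begin{enumerate}
\item[(i)] If $w$ is orange and $\beta(v)>\beta(w)+\varepsilon$, then $v$ is orange.
\item[(ii)] If $w$ is blue and $\beta(v)<\beta(w)-\varepsilon$, then $v$ is blue.
\end{enumerate}
In particular, if $v$ lies in a mixed class, then $\beta(v)\le\beta(w)+\varepsilon$ if $w$ is orange, and $\beta(v)\ge\beta(w)-\varepsilon$ if $w$ is blue.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove (i). Suppose that $v$ is blue. Both agents are discontent, since $\beta(w)<t$ and $\beta(v)>\beta(w)>-t$. A swap changes the fraction of the orange agent from $\frac{1+\beta(w)}2$ to $\frac{1+\beta(v)}2-\frac1{\delta_v}$. It changes that of the blue agent from $\frac{1-\beta(v)}2$ to $\frac{1-\beta(w)}2-\frac1{\delta_w}$. Both fractions increase, a contradiction. For the last statement, apply (i) to a blue vertex of the class and (ii) to an orange one.
\end{proof}

\subsection{Graphs of Small Degree}
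Let $\Phi$ be the number of edges whose endpoints have the same color. This is the potential used in~\cite{CLM,E+,BBLM}.

\begin{theorem}\label{thm:four}
If $\Delta(G)\le4$, then for any number of colors and any $\tau$, every sequence of profitable local swaps has length at most $|E|$.
\end{theorem}
\begin{proof}
Consider a profitable swap on an edge $\{w,v\}$ with $\delta_w\le\delta_v$. Let the agent leaving $w$ have $x$ neighbors of her color before the swap and $x'$ after it. Define $y$ and $y'$ likewise for the agent leaving $v$. From $x'/\delta_v>x/\delta_w$ we get $x'>x$. Moreover, $y'/\delta_w>y/\delta_v$ and $y'\le\delta_w-1$. If $y\ge y'+1$, then
\[
\delta_w<y'(\delta_v-\delta_w)\le(\delta_w-1)(4-\delta_w),
\]
which is false for each $\delta_w\in\{1,2,3,4\}$. So $y'\ge y$, and $\Phi$ increases by $(x'-x)+(y'-y)\ge1$.
\end{proof}

The bound on the degree is best possible.

\begin{theorem}\label{thm:five}
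For $\tau>\frac35$, there is a balanced game on a graph with $24$ vertices and maximum degree $5$ whose local version does not have the FIP.
\end{theorem}
\begin{proof}
For $i\in\mathbb Z_3$ and $c\in\{1,2\}$ take vertices $x_{i,c}$ and $y_{i,c}$. Join $x_{i,c}$ to $y_{i,c}$, $y_{i+1,1}$ and $y_{i+1,2}$, and to two private leaves, one orange and one blue. Say that stage $i$ is in state $+$ if $x_{i,1},x_{i,2}$ are orange and $y_{i,1},y_{i,2}$ are blue. Say that it is in state $-$ if these colors are reversed.

Let stages $i-1,i,i+1$ be in states $+,+,-$. Swapping the agents on $x_{i,c}$ and $y_{i,c}$ raises the fraction of the orange agent from $\frac35$ to $\frac23$, and that of the blue agent from $0$ to $\frac15$. The swaps for $c=1$ and $c=2$ do not affect each other. After both, stages $i,i+1,i+2$ are in states $-,-,+$. This is the initial situation with $i$ advanced and the colors exchanged, so the process continues forever.
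\end{proof}

\subsection{General Graphs}
A cycle of swaps does not exclude equilibria elsewhere. To exclude all of them we need to control every profile. From now on $\tau>\frac12$, so $t>0$. We reduce the existence of a local equilibrium to a discrepancy condition. The reduction takes the following inputs:
\begin{itemize}
\item a rational $a\ge0$ and an integer $\nu$ such that $\eta=1/\nu$ satisfies $0<20\eta\le t-a$;
\item an even integer $\kappa$ with $\kappa(1-a-17\eta)\ge7$;
\item a nonempty set $H$ of \emph{hubs} and a list $T_1,\dots,T_p$ of subsets of $H$, called \emph{tests}, whose union is $H$;
\item an integer $u\ge256\nu^4$.
\end{itemize}
From these we define
\begin{gather*}
r=p+|H|+2\sum_{j=1}^p|T_j|+1,\qquad h=4r+1,\qquad \lambda=\frac{1+a+18\eta}{1-a-18\eta},\\
\Lambda=\lceil 2(5\nu+h)\lambda^h\rceil+\kappa+|H|,\qquad \Gamma=4\kappa+12 .
\end{gather*}

\begin{proposition}\label{prop:red}
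There is a connected graph $G$ with an even number $n\le1360\,\nu^4\Lambda^2u$ of vertices and with $\delta(G)\ge2u$ that has the following properties.
\begin{enumerate}
\item[(i)] If some $s:H\to\{\pm1\}$ satisfies $s(H)=0$ and $s(T_j)=0$ for all $j$, then the balanced game on $G$ has a perfectly integrated profile.
\item[(ii)] If a game on $G$ with $|o-b|\le an$ has a local equilibrium, then there are $s:H\to\{\pm1\}$ and a real number $\theta$ with $|\theta|\le a+17\eta$ such that
\begin{equation}\label{eq:disc}
\sum_{j=1}^p\bigl(s(T_j)-\theta|T_j|\bigr)^2\le\Gamma^2(|H|+p).
\end{equation}
\end{enumerate}
For fixed $a$, the graph can be built from the inputs in time polynomial in $n$.
\end{proposition}

The idea is as follows. Most vertices belong to a set $L$, which must be mixed because of the population sizes. It is attached to the end of a chain of shrinking layers, along which a monochromatic layer passes on its color. We want to conclude that all these layers are mixed. This could fail if the end of the chain were so strongly biased, say towards orange, that the agents there are content. We exclude this with \emph{messengers}, which see a diluted copy of that bias. If they are orange, they turn $L$ orange. If they are blue, they let blue climb a second chain, of growing layers, and then descend the first one.

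Once the shrinking layers are mixed, they all see almost exactly the same bias. A surplus of orange hubs in a test must then be offset by a surplus of blue in the layers joined to that test. These layers are what the hubs see, so the hubs are pushed against their own colors. They can be stable only if their discrepancy is small.

\paragraph{The construction.}
Put $d=4\nu u$ and $B=20\nu^2\Lambda d$. We first build a graph $G_0$. To \emph{join} two sets means to add all edges between them.
\begin{enumerate}
\item \emph{The chain} consists of disjoint independent sets
\[
U=S_0,\ S_1,\ \dots,\ S_q=C_0,\ C_1,\ \dots,\ C_h=Q,\ C_{h+1}=P,
\]
where consecutive sets are joined. Let $|P|=|Q|=B$ and $|C_{j-1}|=\lceil\lambda|C_j|\rceil$ for $1\le j\le h$. Let $|S_0|=u$ and $|S_{j+1}|=\min\{\lfloor(1+\eta/2)|S_j|\rfloor,|C_0|\}$, and let $q$ be the first index with $|S_q|=|C_0|$.

Every step between the sets $S_j$, except possibly the last, multiplies the size by at least $1+\eta/4$. Also $|C_0|\le\lambda^h(B+h)\le2\lambda^hB$. Hence the chain has at most $(4\nu+h+3)|C_0|\le\Lambda B$ vertices.

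\item \emph{The set $L$} has $8\nu\Lambda B$ vertices. Split each of $P$ and $L$ into $B/d$ groups of equal size, and join the $j$-th group of $P$ to the $j$-th group of $L$ for every $j$.

\item \emph{The set $X$} consists of $\Lambda$ blocks of $B$ vertices each. Join $U$ to $X\cup P\cup L$.

\item \emph{The messengers} form a clique $M$. The set $S_1\cup\dots\cup S_q\cup P\cup L$ has at most $16\nu\Lambda B$ vertices. Split it into $64\nu^2\Lambda$ chunks of at most $\eta B/4$ vertices each. For every chunk and every \emph{level} $i\in\{0,\dots,\nu\}$ there is one messenger. It is adjacent to its chunk, to all of $Q$, and to $i\eta B$ vertices of one block of $X$. Each block is assigned the same number of messengers, namely $64\nu^2(\nu+1)\le128\nu^3$.

\item \emph{A vertex $z$} is joined to $L\cup M\cup C_1\cup\dots\cup C_h$.
\end{enumerate}
In $G_0$ we have
\begin{equation}\label{eq:noise}
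|M|+1+\kappa+|H|\le129\nu^3\Lambda\le\eta B/4 .
\end{equation}

We obtain $G$ in two further steps. First, replace every vertex of $G_0$ by a pair of non-adjacent twins, and join two pairs whenever the original vertices were adjacent. All sets keep their names, and $z$ becomes a pair $Z$. Second, add the hubs $H$ and a set $R$ of $\kappa$ further vertices. Put $T_{p+1}=\dots=T_r=\emptyset$ and
\[
W_j=C_{4j-3}\cup C_{4j-2}\cup C_{4j-1}\cup C_{4j}\qquad(1\le j\le r).
\]
Join $T_j$ to $W_j$ for every $j$, and join $R$ to $H\cup W_1\cup\dots\cup W_r$.

The graph $G$ is connected and $\delta(G)\ge2u$. It has $16\nu\Lambda B$ vertices in $L$ and at most $6\Lambda B$ others, so $n\le17\nu\Lambda B=1360\,\nu^4\Lambda^2u$. We take $|H|$ to be even, as it is in both applications, so that $n$ is even. Note that $R$ and each of $C_1,\dots,C_h$ is a class.

For part (i) of Proposition~\ref{prop:red}, color the hubs by $s$, color half of $R$ orange and half blue, and give the two twins of each pair opposite colors. The set $V$ and every neighborhood is a disjoint union of pairs and of sets among $R,H,T_1,\dots,T_r$. Each of these has sum zero, so the profile is balanced and perfectly integrated.

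The proof of part (ii) takes four lemmas. The first records what each vertex sees.

\begin{lemma}\label{lem:see}
Every profile on $G$ satisfies the following.
\begin{enumerate}
\item[(a)] $|\mu(L)-\mu(V)|\le\eta$, and $|\beta(v)-\mu(V)|\le\eta$ for $v\in U\cup Z$.
\item[(b)] $|\beta(v)-\mu(U)|\le\eta$ for $v\in X$, and $|\beta(v)-\mu(Q)|\le\eta$ for $v\in P$.
\item[(c)] If $P$ is monochromatic, then $|\beta(v)-\mu(P)|\le\eta$ for $v\in L$.
\item[(d)] If $X$ is blue, then every messenger $v$ of level $i$ has $|\beta(v)-g_i|\le\eta$, where $g_i=\frac{\mu(Q)-i\eta}{1+i\eta}$.
\item[(e)] If $1\le j\le q$ and $S_{j-1}$ is blue, then $\beta(v)\le\eta$ for $v\in S_j$.
\item[(f)] Let $1\le j\le h$. Then $|\beta(C_j)-\mu(C_{j-1}\cup C_{j+1})|\le\eta/2$. If $C_{j-1}$ is orange, then $\beta(C_j)\ge a+17\eta$, and if it is blue, then $\beta(C_j)\le-a-17\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
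All statements follow from \eqref{eq:dilute}. For (a), we have $|V\setminus L|\le\eta n/2$, and $L\subseteq N_v$ for $v\in U\cup Z$. For the remaining parts we count in $G_0$, as doubling preserves proportions. The sets $R$ and $H$ matter only in (f).

(b) A vertex of $X$ is adjacent to $U$ and to at most $128\nu^3\le\eta u/2$ messengers. A vertex of $P$ is adjacent to $Q$ and to $8\nu\Lambda d+u+\nu+1\le\eta B/2$ other vertices.

(c) A vertex of $L$ has $d$ neighbors in $P$ and $u+\nu+2\le\eta d/2$ others.

(d) The neighbors of $v$ in $Q\cup X$ have bias $g_i$. By \eqref{eq:noise} and the size of a chunk, $v$ has at most $\eta B/2$ other neighbors.

(e) The layer after $S_j$ has at most $(1+\eta/2)^2|S_{j-1}|$ vertices. So the two layers next to $S_j$ together have bias at most $\frac{(1+\eta/2)^2-1}{(1+\eta/2)^2+1}\le\eta/2$. The only other neighbors of $v$ are $\nu+1\le\eta u/4$ messengers.

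(f) By \eqref{eq:noise}, at most an $\eta/4$-fraction of the neighborhood of $C_j$ lies outside $C_{j-1}\cup C_{j+1}$. If $C_{j-1}$ is orange, then $|C_{j-1}|\ge\lambda|C_{j+1}|$ gives $\mu(C_{j-1}\cup C_{j+1})\ge\frac{\lambda-1}{\lambda+1}=a+18\eta$. The blue case is symmetric.
\end{proof}

Now fix a local equilibrium on $G$ with $|\mu(V)|\le a$. We will use four facts without further comment.
\begin{itemize}
\item Since $2/\delta(G)\le\eta$, Lemma~\ref{lem:force} applies with $\eta$ in place of $\varepsilon$.
\item Since $a+20\eta\le t\le1$, every vertex $v$ with $|\beta(v)|\le a+17\eta$ is contested.
\item By (a), $|\beta(v)|\le a+\eta$ for $v\in U\cup Z$.
\item By (a), $|\mu(L)|<1$, so $L$ is mixed.
\end{itemize}
The assumption $|\mu(V)|\le a$ is invariant under exchanging the colors.

\begin{lemma}\label{lem:Q}
$|\mu(Q)|\le a+13\eta$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $\mu(Q)>a+13\eta$. We first observe:
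\begin{quote}
$(*)$\quad Some vertex of $P\cup L$ has no orange neighbor $w$ with $|\beta(w)|\le a+11\eta$.
\end{quote}
Suppose that $(*)$ fails. By (b), $\beta(v)>a+12\eta$ for $v\in P$, so $P$ is orange by Lemma~\ref{lem:force}. By (c), then $\beta(v)\ge1-\eta>a+12\eta$ for $v\in L$. So $L$ is orange too, although it is mixed. This proves $(*)$.

As $U$ is joined to $P\cup L$, it follows from $(*)$ that $U$ is blue. By (b), each $v\in X$ has $\beta(v)\le-1+\eta<-a-2\eta$. It has blue neighbors in $U$, so Lemma~\ref{lem:force} shows that $X$ is blue. Hence (d) applies.

We have $g_0>a+13\eta$, $g_\nu\le0$ and $0\le g_i-g_{i+1}\le2\eta$. So there are levels $i$ and $i'$ with $g_i\in(a+3\eta,a+5\eta]$ and $g_{i'}\in(a+8\eta,a+10\eta]$. Call the messengers of level $i$ \emph{low} and those of level $i'$ \emph{high}. By (d),
\[
\beta(w)\in(a+2\eta,\,a+6\eta]\ \text{ for low }w,\qquad \beta(w)\in(a+7\eta,\,a+11\eta]\ \text{ for high }w .
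\]
Every vertex of $P\cup L$ has a high messenger as a neighbor. By $(*)$, some high messenger is therefore blue. It is adjacent to all low messengers, so these are blue by Lemma~\ref{lem:force}. Applying the lemma to a low messenger shows in turn that $Z$ is blue.

We know that $S_0=U$ is blue. Let $1\le j\le q$ and let $S_{j-1}$ be blue. By (e), each $v\in S_j$ has $\beta(v)\le\eta$. It is also adjacent to a low messenger $w$, which is blue and has $\beta(w)>2\eta$. Thus $S_j$ is blue, and by induction $C_0=S_q$ is blue.

Finally, let $1\le j\le h$ and let $C_{j-1}$ be blue. By (f), $\beta(C_j)\le-a-17\eta$. As $C_j$ is joined to the blue set $Z$, it is blue. By induction $Q=C_h$ is blue, which contradicts $\mu(Q)>0$.
\end{proof}

We can now work back up the chain.

\begin{lemma}\label{lem:mixed}
For $1\le j\le h$, the class $C_j$ is mixed and $|\beta(C_j)|\le a+16\eta$.
\end{lemma}
\begin{proof}
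By Lemma~\ref{lem:Q} and (b), $|\beta(w)|\le a+14\eta$ for all $w\in P$. Suppose that $P$ is orange. By (c), every $v\in L$ has $\beta(v)\ge1-\eta>a+15\eta$, and $v$ has a neighbor in $P$. Then $L$ is orange by Lemma~\ref{lem:force}, which is impossible. By symmetry $P$ is not blue either, so it is mixed.

The class $Q=C_h$ is mixed because $|\mu(Q)|<1$. Applying the last statement of Lemma~\ref{lem:force} to an orange and to a blue vertex of $P$ gives $|\beta(C_h)|\le a+15\eta$.

We show by downward induction that $C_j$ is mixed and that $|\beta(C_j)|\le a+15\eta+(h-j)/B$. This suffices, since $h/B\le\eta$. Assume the statement for some $j\ge2$. Then $|\beta(C_j)|\le a+16\eta$, so $C_{j-1}$ is mixed by (f). The vertices of both classes have degree at least $2B$. Applying Lemma~\ref{lem:force} to an orange and to a blue vertex of $C_j$ gives $|\beta(C_{j-1})-\beta(C_j)|\le1/B$.
\end{proof}

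So far we have argued with proportions. The last lemma needs precision up to a bounded number of agents, and $R$ provides the common reference for this.

\begin{lemma}\label{lem:hubs}
The number $\theta=\beta(R)$ satisfies $|\theta|\le a+17\eta$. Together with the colors of the hubs, it satisfies \eqref{eq:disc}.
\end{lemma}
\begin{proof}
Split $W_j$ into $Y_j=C_{4j-3}\cup C_{4j-1}$ and $Y_j'=C_{4j-2}\cup C_{4j}$, and let $D_j=Z\cup R\cup T_j$. We call $C_{4j-2}$ and $C_{4j-1}$ the \emph{inner classes} of $W_j$. Their neighborhoods are exactly $Y_j\cup D_j$ and $Y_j'\cup D_j$.

By Lemma~\ref{lem:mixed} and (f), all sets $Y_j$ and $Y_j'$ have bias at most $a+16\eta+\eta/2$ in absolute value. The neighborhood of $R$ consists of these sets and $H$, and $H$ forms at most an $\eta/4$-fraction of it. Hence $|\theta|\le a+17\eta$, and the vertices of $R$ are contested.

The vertices of $R$ have degree $|H|+\sum_j|W_j|$. This is at least the degree of any vertex in an inner class, because $|Y_j|,|Y_j'|\ge\kappa+2$. It is also at least the degree of any hub, because $T_r=\emptyset$ and $|W_r|\ge\kappa$.

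Define $\xi(A)=s(A)-\theta|A|$. This function is additive, $|\xi(A)|\le2|A|$, and $\xi(N_v)=\delta_v(\beta(v)-\theta)$ for every vertex $v$. Let $v$ be a hub or a vertex of an inner class. By Lemma~\ref{lem:force} and the comparison of degrees,
\begin{equation}\label{eq:unit}
\begin{aligned}
\xi(N_v)&\le2 &&\text{if $v$ is blue and $R$ contains an orange vertex,}\\
\xi(N_v)&\ge-2 &&\text{if $v$ is orange and $R$ contains a blue vertex.}
\end{aligned}
\end{equation}
We will combine this with the identity
\begin{equation}\label{eq:block}
\xi(W_j)=\xi(Y_j\cup D_j)+\xi(Y'_j\cup D_j)-2\xi(Z)-2\xi(R)-2\xi(T_j).
\end{equation}

We claim that $R$ is mixed. Otherwise we may assume that $R$ is orange, and then $\xi(R)=\kappa(1-\theta)\ge7$. Each inner class contains a blue vertex, so \eqref{eq:unit} and \eqref{eq:block} give
\[
\xi(W_j)\le4+8-14+4|T_j|=4|T_j|-2 .
\]
By the definitions of $\theta$ and $r$, we obtain the contradiction
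\[
0=\xi(H)+\sum_{j=1}^r\xi(W_j)\le2|H|+4\sum_{j=1}^p|T_j|-2r<0 .
\]

Thus $R$ and all inner classes are mixed. By \eqref{eq:unit}, the first two terms on the right of \eqref{eq:block} lie in $[-2,2]$. Writing $x_j=\xi(T_j)$, we get
\[
\xi(W_j)=e_j-2x_j\qquad\text{with}\qquad|e_j|\le4+8+4\kappa=\Gamma .
\]
For a hub $v$, the number $s(v)-\theta$ has the sign of $s(v)$ and absolute value at most $2$. So \eqref{eq:unit} gives $(s(v)-\theta)\,\xi(N_v)\ge-4$. The neighborhood of $v$ consists of $R$ and the sets $W_j$ with $v\in T_j$. Summing over all hubs therefore yields
\[
-4|H|\le\xi(H)\xi(R)+\sum_{j=1}^p x_j\,\xi(W_j)\le4\kappa|H|+\sum_{j=1}^p\bigl(\Gamma|x_j|-2x_j^2\bigr).
\]
Since $\Gamma|x_j|\le x_j^2+\Gamma^2/4$, we conclude that $\sum_jx_j^2\le(4\kappa+4)|H|+\Gamma^2p/4\le\Gamma^2(|H|+p)$.
\end{proof}

This completes the proof of Proposition~\ref{prop:red}, with $|H|$ even. It remains to choose tests that violate \eqref{eq:disc}. Let $\mathcal F$ be a family of sets with union $\Omega$, and let $K\ge2$ be a power of two. Let $A$ be Sylvester's Hadamard matrix of order $K$, so $A$ has entries $\pm1$ and $A^{\mathsf T}A=KI$. The \emph{$K$-fold amplification} of $\mathcal F$ has the hub set $H=\Omega\times[K]$, which has even size, and the $p=2|\mathcal F|K$ tests
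\[
T^{\pm}_{F,\ell}=F\times\{i\in[K]:A_{\ell i}=\pm1\}\qquad(F\in\mathcal F,\ \ell\in[K]).
\]

\begin{lemma}\label{lem:had}
For the $K$-fold amplification, every $s:H\to\{\pm1\}$ and every real $\theta$ satisfy
\[
\sum_{j=1}^p\bigl(s(T_j)-\theta|T_j|\bigr)^2\ \ge\ \frac K2\sum_{i=1}^K\sum_{F\in\mathcal F}\bigl(s(F\times\{i\})-\theta|F|\bigr)^2 .
\]
\end{lemma}
\begin{proof}
Fix $F$, put $\xi(T)=s(T)-\theta|T|$, and let $y_i=\xi(F\times\{i\})$. Then
\[
\xi(T^+_{F,\ell})^2+\xi(T^-_{F,\ell})^2\ge\tfrac12\bigl(\xi(T^+_{F,\ell})-\xi(T^-_{F,\ell})\bigr)^2=\tfrac12(Ay)_\ell^2 .
\]
Sum over $\ell$, use $\|Ay\|^2=K\|y\|^2$, and then sum over $F$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\frac12\le\varrho<\tau\le1$. There are a constant $c>0$ and arbitrarily large connected graphs $G$ with $\delta(G)\ge cn$ such that no game on $G$ with tolerance $\tau$ and majority share at most $\varrho$ has a local equilibrium.
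\end{theorem}
\begin{proof}
Choose a rational $a$ with $2\varrho-1\le a<t$ and an integer $\nu\ge20/(t-a)$. Then $1-a-17\eta\ge3\eta$, so we may take $\kappa=4\nu$. Let $K>\Gamma^2\nu^2$ be a power of two. Apply Proposition~\ref{prop:red} to the $K$-fold amplification of the family that consists of a single one-element set. Here $|H|=K$ and $p=2K$.

A majority share of at most $\varrho$ means that $|o-b|\le(2\varrho-1)n\le an$. If such a game had a local equilibrium, we would obtain $s$ and $\theta$ satisfying \eqref{eq:disc}, with $|s(v)-\theta|\ge3\eta$ for every hub $v$. Lemma~\ref{lem:had} would then give
\[
\tfrac92\eta^2K^2\le3\Gamma^2K,
\]
contrary to the choice of $K$.

Finally, $\nu$ and $\Lambda$ do not depend on $u$. Hence $\delta(G)\ge2u\ge cn$ for $c=1/(680\nu^4\Lambda^2)$, and $u$ can be arbitrarily large.
\end{proof}

For $\tau=1$, the model of~\cite{A+,BBLM}, this has the following consequence.

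\begin{corollary}
Let $\tau=1$ and $0<\epsilon\le\frac12$. There is a connected graph on which every profile with at least $\epsilon n$ agents of each color admits a profitable local swap. In particular, no sequence of profitable swaps that starts from such a profile ever reaches a local equilibrium.
\end{corollary}

Up to the boundary case $\varrho=\tau$, the range of Theorem~\ref{thm:main} is exact for dense graphs.

\begin{proposition}\label{prop:exist}
Let $\epsilon>0$. Every game with majority share at least $\tau+\epsilon$ on a graph with $\delta(G)>\frac{\ln n}{2\epsilon^2}$ has a swap equilibrium.
\end{proposition}
\begin{proof}
Place the agents uniformly at random. We use Hoeffding's inequality for sampling without replacement~\cite{Hoe}: the mean of $m$ samples from a population of values in $[0,1]$ falls short of the population mean by $\epsilon$ or more with probability at most $e^{-2\epsilon^2m}$. So, for each vertex $v$, the majority color occupies less than a $\tau$-fraction of $N_v$ with probability below $1/n$. Hence there is a profile in which all agents of the majority color are content. A profitable swap needs a discontent agent of each color, so this profile is a swap equilibrium.
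\end{proof}

\section{Computational Complexity}
For $\tau\le\frac12$, improving swaps reach an equilibrium on every graph~\cite{CLM}. We now show that existence is hard to decide for every larger tolerance. The graphs of Proposition~\ref{prop:red} can be exponentially large in the number of tests, because of the factor $\lambda^h$. For balanced games we can take $\lambda$ so close to $1$ that this factor is bounded.

\begin{theorem}\label{thm:np}
Fix a rational $\tau\in(\frac12,1]$. Given a connected graph of even order, it is NP-hard to distinguish between the following two cases:
\begin{enumerate}
\item[(i)] the balanced game has a perfectly integrated profile;
\item[(ii)] the balanced game has no local equilibrium.
\end{enumerate}
Consequently, deciding whether a balanced game has a local equilibrium is NP-complete, and so is deciding whether it has a swap equilibrium.
\end{theorem}
\begin{proof}
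We reduce from positive one-in-three satisfiability, which is NP-complete~\cite[LO4]{GJ}. An instance is a family of three-element sets of variables, called clauses. It asks for a truth assignment that makes exactly one variable of each clause true. Add one new element $\omega$ to every clause. Call the resulting family $\mathcal F$ and its union $\Omega$.

A coloring $\chi:\Omega\to\{\pm1\}$ has sum zero on a set of $\mathcal F$ if and only if exactly one of its three variables has the color of $\omega$. So the instance is satisfiable if and only if some $\chi$ has sum zero on all sets of $\mathcal F$.

Take $a=0$ and $\kappa=10$, so that $\Gamma=52$. Let $K$ be the least power of two greater than $2\Gamma^2(|\Omega|+2|\mathcal F|)$, and use the $K$-fold amplification of $\mathcal F$. This determines $r$ and $h$. Now put
\[
\nu=\max\{68,\ \lceil20/t\rceil,\ h\}\qquad\text{and}\qquad u=256\nu^4 .
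\]
Then $17\eta\le\frac14$, so the inputs meet the requirements of Proposition~\ref{prop:red}. Moreover, $\lambda\le1+50\eta$ and $h\le\nu$, so $\lambda^h\le e^{50}$. Thus $\Lambda$ and $n$ are polynomial in the size of the instance, and $G$ can be built in polynomial time.

Suppose that the instance is satisfiable, and let $\chi$ be a coloring as above. Put $s(x,i)=\chi(x)$ for $i\le K/2$ and $s(x,i)=-\chi(x)$ otherwise. Then $s(H)=0$ and every test has sum zero. By Proposition~\ref{prop:red}(i) we are in case (i).

Suppose that the instance is unsatisfiable, and assume that the balanced game has a local equilibrium. Take $s$ and $\theta$ from Proposition~\ref{prop:red}(ii), so that $|\theta|\le\frac14$. For every $i\in[K]$ there is a set $F\in\mathcal F$ with $s(F\times\{i\})\ne0$. This sum is even, so $|s(F\times\{i\})-4\theta|\ge1$. Lemma~\ref{lem:had} and \eqref{eq:disc} now give
\[
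K^2/2\le\Gamma^2K(|\Omega|+2|\mathcal F|),
\]
contrary to the choice of $K$. So we are in case (ii).

Both kinds of equilibrium exist in case (i), and neither exists in case (ii). Both can be verified in polynomial time, which gives the last statement.
\end{proof}

\section{Conclusion and Open Problems}
Restricting swaps to neighbors guarantees neither convergence nor the existence of a stable state. For two types, existence on all graphs holds exactly when $\tau\le\frac12$, with or without locality. On dense graphs the dividing line is where $\tau$ equals the majority share. The non-existence proofs use only that a discontent agent prefers every larger fraction of similar neighbors. They therefore apply to all utility functions with this property, even if these differ between agents.

The graphs of Theorem~\ref{thm:main} are very large and highly structured, so they are consistent with the simulations reported in~\cite{BBLM}. It remains open whether local equilibria always exist on planar graphs, and what the least maximum degree of a graph without one is. The profitable swaps that we exhibit can have very small gains. Is there an absolute constant $\epsilon>0$ such that, on some graphs of arbitrarily large minimum degree, every balanced profile has a local swap in which both agents gain at least $\epsilon$? We also leave open the boundary case in which the majority share equals $\tau$, and the threshold for existence with three or more types.

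\end{document}
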